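\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\step}[1]{\medskip\noindent\underline{\scshape Step #1}.}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{A Barrier Proof of the Inner Radius Bound\\ for Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Laplace eigenfunction with eigenvalue $\lambda$ on a closed
Riemannian manifold of dimension $n$. We give a short proof that each of its
nodal domains contains a ball of radius $c/\lambda^{(n+1)/4}$. This implies
Mangoubi's 2005 bound. Capacities, Poincar\'e inequalities and volume estimates
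for nodal domains are all replaced by the second derivative test at one point.
The same test gives the sharp bound in dimension two.
\end{abstract}

\section{Introduction and Main Results}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian $n$-manifold and
$\Delta=\mathrm{div}\,\mathrm{grad}$. We fix a real function
$\vphi\not\equiv0$ with
$$\Delta\vphi+\lambda\vphi=0,\qquad \lambda>0,$$
and a \emph{nodal domain} $U$, that is, a component of $\{\vphi\neq0\}$. We
write $r_\lambda$ for the inner radius of $U$, and $p$ for any point of $U$ at
which $|\vphi|$ attains its maximum over $U$. The letters $c,C,C_1,\ldots$
stand for positive constants determined by $(M,g)$; the unnumbered ones may
change from line to line.

\begin{theorem}\label{thm:main}
If $n\geq3$, then
$$\frac{C_1}{\sqrt\lambda}\geq r_\lambda\geq\frac{C_2}{\lambda^{(n+1)/4}}\,.$$
More precisely, $U$ contains the ball $B(p,C_2/\lambda^{(n+1)/4})$.
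\end{theorem}

The main theorem of Mangoubi's paper~\cite{man1} has the same upper bound, and
the lower bound
\begin{equation}\label{eq:old}
r_\lambda\geq\frac{c}{\lambda^{k(n)}(\log\lambda)^{2n-4}}\,,
\qquad k(n)=n^2-\frac{15n}{8}+\frac14\,.
\end{equation}
Since $k(n)-(n+1)/4=n(n-17/8)>0$, Theorem~\ref{thm:main}
implies~(\ref{eq:old}) for $\lambda\geq e$. The finitely many other eigenvalues
for which~(\ref{eq:old}) makes sense affect only the constant.

The method also recovers the two-dimensional result of~\cite{man1}.

\begin{theorem}\label{thm:two}
If $n=2$, then
$$\frac{C_1}{\sqrt\lambda}\geq r_\lambda\geq\frac{C_3}{\sqrt\lambda}\,.$$
More precisely, $U$ contains the disk $B(p,C_3/\sqrt\lambda)$.
\end{theorem}

\subsection{Upper Bound}

The upper bound is classical. The usual test function argument is recalled in
\S\ref{sec:upper}.

\subsection{Lower Bound}

The growth bound of Donnelly and Fefferman easily produces a ball of polynomial
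size, close to $p$, on which $\vphi$ has no zeros. The difficulty is that this
ball might belong to another nodal domain. To exclude this we add to $\vphi$ a
negative power of the distance to the center of the ball, and look at a maximum
point of the sum over $\overline U$. The Laplacian of the sum turns out to be
positive there, which is absurd.

The proof is in \S\ref{sec:high}. Apart from calculus it uses only the growth
bound and the interior gradient estimate. The growth bound makes no reference
to nodal domains, and all the proofs for $n\geq3$ listed below rely on it,
directly or indirectly. We nevertheless include its standard proof in
\S\ref{sec:growth}, so that the paper depends only on textbook facts. The
argument for surfaces, in \S\ref{sec:two}, needs neither of these two
estimates.

\subsection{A Short Background}

Mangoubi derived~(\ref{eq:old}) from the local Courant theorem, together with
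Maz'ya's capacitary Poincar\'e inequality and a capacity--volume inequality.
In~\cite{man2} he replaced the local Courant theorem by a lower bound for the
volume of $\{\vphi>0\}$ in balls, kept the two inequalities of Maz'ya, and
reached the exponent $(n-1)/4+1/(2n)$. Georgiev and Mukherjee~\cite{gm} showed
that such a ball can be centered at $p$. To do so they estimated the capacity
of $M\setminus U$ near $p$ by Brownian motion. Charron and Mangoubi~\cite{cm}
combined that estimate with the Remez inequality of Logunov and Malinnikova and
obtained the radius $c\lambda^{-1/2}(\log\lambda)^{-(n-2)/2}$. Recently
Charron~\cite{ch} improved the logarithmic factor by symmetrization, and showed
that the bound $c/\sqrt\lambda$ fails for $n\geq3$. These later estimates are
stronger than Theorem~\ref{thm:main}. Our contribution is the simplicity of the
proof.

Several of our steps are borrowed. The choice of an annulus of slow growth in
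Step~1 appears in~\cite[\S4]{man2}. Bounding $|\vphi|$ near $p$ and then
applying the gradient estimate is the plan of~\cite{cm}. The idea of working at
$p$, and the centered form of Theorem~\ref{thm:two}, come from the proof of
Nazarov, Polterovich and Sodin in~\cite[\S3]{man1}, which uses quasiconformal
maps and harmonic measure. Negative powers of the distance are classical
barriers, and their integrals against measures are the barriers of Landis's
growth lemma~\cite{landis}. What we add is the observation that it suffices to
exclude a single ball, and that Lemma~\ref{lem:barrier} does so directly.

\section{The Lower Bound on the Inner Radius}

Multiplying $\vphi$ by a constant, we arrange that
$$0<\vphi\leq\vphi(p)=1\ \text{ in }U,\qquad \vphi=0\ \text{ on }\partial U.$$
We use freely that $\lambda\geq c$, as $\lambda$ is a positive eigenvalue of
$M$.

\begin{lemma}\label{lem:barrier}
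For every continuous $v:\overline U\to(0,1]$ there is a point $z\in U$ such
that $v(z)\geq v(p)$ and, if $v$ is $C^2$ near $z$, also
$\Delta v(z)\leq\lambda$.
\end{lemma}

\begin{proof}
Let $z$ maximize $\vphi+v$ over $\overline U$, so that
$\vphi(z)+v(z)\geq1+v(p)$. Since $\vphi(z)\leq1$, we have $v(z)\geq v(p)$.
Since $v(z)\leq1$, we have $\vphi(z)>0$, and so $z\in U$. At this interior
maximum $\Delta v(z)\leq-\Delta\vphi(z)=\lambda\vphi(z)\leq\lambda$.
\end{proof}

Our functions $v$ are built from the distance $s=d(\cdot,y)$ to a point $y$.
Recall that $s\Delta s=n-1+O(s^2)$, uniformly in $y$. Fix $\rho>0$ below the
injectivity radius such that $|s\Delta s-(n-1)|\leq1/4$ for $0<s\leq\rho$. In
this range, for $m>0$,
\begin{equation}\label{eq:power}
\Delta s^{-m}=m(m+1-s\Delta s)\,s^{-m-2}
\geq m\left(m-n+\tfrac74\right)s^{-m-2}.
\end{equation}

\subsection{Lower Bound in Dimension $\geq3$}\label{sec:high}

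Let $S(x,t)$ be the maximum of $|\vphi|$ on the closed ball $\overline B(x,t)$.

\begin{theorem}[Growth bound, {\cite[Theorem 4.2]{df}}]\label{thm:df}
There are $R,C_4>0$, determined by $(M,g)$, such that
$$S(x,2t)\leq2^{C_4\sqrt\lambda}\,S(x,t)
\qquad\text{for all }x\in M,\ 0<t\leq R.$$
\end{theorem}

For $r\leq\min(\rho,1/\sqrt\lambda)$, the interior gradient estimate
(\cite[Theorem~6.2]{gt}, after rescaling to the unit ball) says that
$|\nabla\vphi|\leq CS(y,r)/r$ on $B(y,r/2)$. Hence there is
$a=a(M,g)\in(0,1/2)$ such that, for these $r$ and whenever $\vphi(y)\neq0$,
\begin{equation}\label{eq:grad}
S(y,r)\leq2|\vphi(y)|\quad\Longrightarrow\quad
\vphi\text{ has no zeros in }B(y,ar).
\end{equation}

Put
$$\delta=\eps\lambda^{-(n+1)/4},\qquad N=\lceil C_4\sqrt\lambda\,\rceil,
\qquad h=\delta/N.$$
The constant $\eps=\eps(M,g)>0$ is fixed in Step~3. We take it small enough
that $2\delta\leq\min(\rho,R,1/\sqrt\lambda)$.

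\step{1} \emph{There is $t\in[\delta,2\delta]$ with $S(p,t+h)\leq2S(p,t)$.}

If this failed for each of $t=\delta,\delta+h,\ldots,2\delta-h$, we would get
$S(p,2\delta)>2^NS(p,\delta)$, contrary to Theorem~\ref{thm:df}.

\step{2} \emph{Choose $y\in\overline B(p,t)$ with $|\vphi(y)|=S(p,t)$. Then
$\vphi$ has no zeros in $B(y,ah)$.}

We have $|\vphi(y)|\geq1$ and $S(y,h)\leq S(p,t+h)\leq2|\vphi(y)|$,
so~(\ref{eq:grad}) applies.

\step{3} \emph{The point $y$ lies in $U$.}

Suppose not. By Step~2 the ball $B(y,ah)$ lies in another nodal domain, so
$s=d(\cdot,y)\geq ah$ on $\overline U$. Apply Lemma~\ref{lem:barrier} to
$$v=(ah/s)^{n-1}.$$
The inequality $v(z)\geq v(p)$ means that $s(z)\leq s(p)\leq2\delta\leq\rho$.
Thus $v$ is smooth near $z$, and~(\ref{eq:power}) with $m=n-1$ gives
$$\lambda\geq\Delta v(z)\geq\frac{(ah)^{n-1}}{(2\delta)^{n+1}}
=\frac{a^{n-1}}{2^{n+1}N^{n-1}\delta^2}\geq\frac{c\lambda}{\eps^2}\,,$$
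with $c$ independent of $\eps$. We take $\eps^2<c$ and reach a contradiction.

\step{4} \emph{The ball $B(p,a\delta)$ lies in $U$.}

By Step~3, $S(p,\delta)\leq|\vphi(y)|\leq\vphi(p)$. By~(\ref{eq:grad}),
$\vphi$ has no zeros in $B(p,a\delta)$. This proves the lower bound in
Theorem~\ref{thm:main}, with $C_2=a\eps$. \qed

\subsection{Lower Bound in Dimension $2$}\label{sec:two}

On a surface we spread the pole of the barrier over a family of circles. Put
$\delta=\eps/\sqrt\lambda$, where $\eps=\eps(M,g)\leq1/2$ is small and
$6\delta\leq\rho$.

\step{1'} \emph{For some $t\in[\delta,2\delta]$ the circle $\partial B(p,t)$
lies in $U$.}

Suppose not. In polar coordinates about $p$, let $y_t$ be the point of
$\partial B(p,t)\setminus U$ with the least angle in $[0,2\pi]$. Since
$M\setminus U$ is closed, this angle is lower semicontinuous in $t$, hence
measurable. Set
$$v(x)=\frac1{3\sqrt\delta}\int_\delta^{2\delta}d(x,y_t)^{-1/2}\,\dif t.$$
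From $d(x,y_t)\geq|d(x,p)-t|$ we get $0<v\leq2\sqrt2/3<1$. The same inequality
shows that replacing $d(x,y_t)$ by $\max(d(x,y_t),\eta)$ changes the integral
by at most $4\sqrt\eta$. So $v$ is a uniform limit of continuous functions, and
Lemma~\ref{lem:barrier} provides a point $z\in U$.

We have $v(z)\geq v(p)=2(\sqrt2-1)/3>1/4$, whereas $v\leq1/(3\sqrt2)<1/4$
outside $B(p,4\delta)$. Therefore
$$0<d(z,M\setminus U)\leq d(z,y_t)\leq6\delta\qquad\text{for all }t,$$
and near $z$ we may differentiate under the integral sign.
By~(\ref{eq:power}) with $m=1/2$,
$$\lambda\geq\Delta v(z)\geq\frac{\sqrt\delta}{3}\cdot\frac18\,(6\delta)^{-5/2}
=\frac{\lambda}{24\cdot6^{5/2}\,\eps^2}\,.$$
This is false for $\eps\leq1/50$.

\step{2'} \emph{For this $t$, the disk $B(p,t)$ lies in $U$.}

This is the maximum principle on a small disk. Let $w=2t^2-d(\cdot,p)^2$. On
the closed disk, $w>0$ and $(\Delta+\lambda)w\leq-2+2\lambda t^2\leq0$. If
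$\vphi$ were not positive on the disk, then for some $\mu\geq0$ the minimum of
$f=\vphi+\mu w$ on the closed disk would be $0$. But
$\Delta f\leq-\lambda f\leq0$, and $f>0$ on the boundary by Step~1'. This
contradicts the strong minimum principle. The lower bound in
Theorem~\ref{thm:two} follows, with $C_3=\eps$. \qed

\section{A Review of the Growth Bound}\label{sec:growth}

We recall a proof of Theorem~\ref{thm:df}. Nothing in this section is new. The
argument uses Almgren's frequency function, following Garofalo and
Lin~\cite{gl,lin}; see also~\cite{lm}.

\begin{proof}
Here we normalize by $\max_M|\vphi|=1$. The function
$u=\vphi\,e^{\sqrt\lambda\,\tau}$ is harmonic on $M\times\RR_\tau$. Choose $8R$
below the injectivity radius and fix $x\in M$. Let $s$ be the distance to
$(x,0)$ in $M\times\RR$, let $\Bl_t=\{s<t\}$, and let $u_s$ be the radial
derivative. For $0<t\leq8R$ put
$$H(t)=t^{-n}\int_{\partial\Bl_t}u^2,\qquad
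D(t)=t^{1-n}\int_{\Bl_t}|\nabla u|^2=t^{1-n}\int_{\partial\Bl_t}uu_s\,.$$
The field $X=s\nabla s$ satisfies $\nabla X=\mathrm{Id}+O(s^2)$, uniformly in
$x$. Hence $\Delta s=n/s+O(s)$ and
$$\mathrm{div}\bigl(|\nabla u|^2X-2(Xu)\nabla u\bigr)
=\bigl(n-1+O(s^2)\bigr)|\nabla u|^2.$$
Using the first identity to differentiate $H$, and integrating the second over
$\Bl_t$, we find
\begin{equation}\label{eq:HD}
H'=\frac{2D}{t}+O(1)H,\qquad
D'=2t^{1-n}\int_{\partial\Bl_t}u_s^2+O(1)D.
\end{equation}
In particular $H'\geq-CH$, so $\int_{\Bl_t}u^2\leq Ct^{n+1}H(t)$. The mean
value inequality $\sup_{\Bl_{t/2}}u^2\leq Ct^{-n-1}\int_{\Bl_t}u^2$
(\cite[Theorem~8.17]{gt}) now gives the left half of
\begin{equation}\label{eq:HS}
c\,S(x,t/2)^2\leq H(t)\leq Ce^{2\sqrt\lambda\,t}S(x,t)^2,
\end{equation}
and the right half is immediate.

Where $H>0$, put $F=D/H$. By the Cauchy--Schwarz inequality,
$t^{1-n}\int_{\partial\Bl_t}u_s^2\geq D^2/(tH)$. So~(\ref{eq:HD}) yields
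\begin{equation}\label{eq:freq}
F'\geq-CF,\qquad(\log H)'=2F/t+O(1).
\end{equation}
Assume that $S(x,2R)>0$. Then $H>0$ on $[4R,8R]$ by~(\ref{eq:HS}). If $H>0$ on
$(t_0,4R]$ with $t_0>0$, then $F$ and $\log H$ are bounded there
by~(\ref{eq:freq}), so $H(t_0)>0$. Thus $H$ never vanishes. For $t\leq R$ we
integrate~(\ref{eq:freq}) over $[t,4t]$ and over $[4R,8R]$ and obtain
$$\log\frac{H(4t)}{H(t)}\leq C+CF(4R),\qquad
F(4R)\leq C\Bigl(C+\log\frac{H(8R)}{H(4R)}\Bigr).$$
Together with~(\ref{eq:HS}), $S\leq1$ and $\lambda\geq c$, this gives
\begin{equation}\label{eq:three}
\log\frac{S(x,2t)}{S(x,t)}\leq C\sqrt\lambda+C\log\frac1{S(x,2R)}\,,
\qquad0<t\leq R.
\end{equation}

It remains to bound the last term. Let $L(x)=-\log S(x,R)\in[0,\infty]$. If
$d(x,x')\leq R$, then $S(x,2R)\geq S(x',R)$, and~(\ref{eq:three}) with $t=R$
shows that
$$L(x)\leq C\sqrt\lambda+(C+1)L(x').$$
Now $L=0$ at a maximum point of $|\vphi|$ on $M$, and every point is reached
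from there in at most $\lceil\mathrm{diam}(M)/R\rceil$ steps of length at most
$R$. Hence $L\leq C\sqrt\lambda$ on $M$, and the right hand side
of~(\ref{eq:three}) is at most $C\sqrt\lambda$.
\end{proof}

\section{The Upper Bound on the Inner Radius}\label{sec:upper}

We complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:two} by showing
that $r_\lambda\leq C_1/\sqrt\lambda$.

\begin{proof}
Suppose that $\overline B(x,r)\subseteq U$, and let
$\eta=\max(r-d(\cdot,x),0)$. Testing the equation for $\vphi$ against the
Lipschitz function $\eta^2/\vphi$, which has compact support in $U$, we get
$$\lambda\int_U\eta^2
=\int_U\Bigl(|\nabla\eta|^2
-\Bigl|\nabla\eta-\frac{\eta}{\vphi}\nabla\vphi\Bigr|^2\Bigr)
\leq\Vol\,B(x,r).$$
The left hand side is at least $\lambda(r/2)^2\,\Vol\,B(x,r/2)$. On a closed
manifold $\Vol\,B(x,r)$ is comparable to $\min(r,1)^n$, so $\lambda r^2\leq C$.
\end{proof}

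\begin{thebibliography}{99}

\bibitem{ch} P.~Charron, \emph{Capacity estimates and improved lower bounds for
the inner radius of nodal domains}, arXiv:2608.01345.

\bibitem{cm} P.~Charron and D.~Mangoubi, \emph{The inner radius of nodal
domains in high dimensions}, Adv. Math. \textbf{452} (2024), 109787.

\bibitem{df} H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions
on Riemannian manifolds}, Invent. Math. \textbf{93} (1988), 161--183.

\bibitem{gl} N.~Garofalo and F.-H.~Lin, \emph{Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation}, Indiana Univ.
Math. J. \textbf{35} (1986), 245--268.

\bibitem{gm} B.~Georgiev and M.~Mukherjee, \emph{Nodal geometry, heat diffusion
and Brownian motion}, Anal. PDE \textbf{11} (2018), 133--148.

\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

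\bibitem{landis} E.~M.~Landis, \emph{Second order equations of elliptic and
parabolic type}, Transl. Math. Monogr. 171, Amer. Math. Soc., 1998.

\bibitem{lin} F.-H.~Lin, \emph{Nodal sets of solutions of elliptic and
parabolic equations}, Comm. Pure Appl. Math. \textbf{44} (1991), 287--308.

\bibitem{lm} A.~Logunov and E.~Malinnikova, \emph{Lecture notes on quantitative
unique continuation for solutions of second order elliptic equations},
arXiv:1903.10619.

\bibitem{man1} D.~Mangoubi, \emph{On the inner radius of a nodal domain},
Canad. Math. Bull. \textbf{51} (2008), 249--260; arXiv:math/0511329.

\bibitem{man2} D.~Mangoubi, \emph{Local asymmetry and the inner radius of nodal
domains}, Comm. Partial Differential Equations \textbf{33} (2008), 1611--1621.

\end{thebibliography}

\end{document}
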